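\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Stretched Exponential Periods in Spin Glass Hysteresis Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A spin glass in a slowly oscillating field can take many cycles to repeat itself. We prove that for the zero-temperature Edwards-Anderson model with $N$ spins in any dimension $d\ge2$, a typical sample takes at least $\exp(N^c)$ cycles, with $c>0$. The average power spectrum of the magnetization has a peak at every rational subharmonic frequency, whose weight falls no faster than a power of the denominator. For strongly diluted bonds the period is also bounded above by a stretched exponential, while specially chosen bonds give periods exponential in $N$. In an open chain the period is always one. The results cover the bond distribution, field amplitude and dynamics for which multi-cycles were discovered numerically.
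\end{abstract}

\maketitle

The hysteresis loop of a magnet is the most familiar record of a material's dependence on its past. In a ferromagnet at zero temperature, return point memory~\cite{Sethna} makes the loop close after at most one transient cycle. Spin glasses are different. Deutsch and Narayan~\cite{DN} found in simulations of the three dimensional Edwards-Anderson model that the steady state may repeat only after $m>1$ cycles of the field. They saw $m$ grow with the size of the sample, and suggested that the magnetization could become aperiodic in the large system limit. In one dimension they saw only $m=1$.

In this letter we prove that the growth is extremely fast. In two or more dimensions, the period of a typical sample of $N$ spins is divisible by \emph{every} integer up to a power of $N$, and is therefore at least a stretched exponential in $N$. Since $m\le2^N$, this determines $\ln\ln m$ up to a constant factor. We also prove that multi-cycles are impossible in an open chain.

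Such rapid growth might not be expected. In small clusters of hysteretic elements~\cite{KP} and in sheared packings~\cite{LLN}, the probability of a period $q$ is observed to fall roughly exponentially with $q$. If that law persisted for the regions of a large magnet, only periods up to order $\ln N$ would occur, and their least common multiple would be just a power of $N$. We show that a multiple of $q$ can be produced by $O(\ln q)$ spins, with a tolerance on the bonds that does not depend on $q$. The probability of such a region is then at least a power of $1/q$.

Earlier numerical work has found multi-cycles in nanomagnet arrays~\cite{DMN}, random antiferromagnetic networks~\cite{HF} and random field XY magnets~\cite{Basak}, and has traced them to frustrated interactions among a few elements~\cite{KP,Szulc}. Mechanical counters have been built that advance a front along a chain, so that their size is proportional to the count~\cite{counters}. That independent regions combine through a least common multiple was pointed out in Ref.~\cite{DN}, and is familiar in Boolean networks~\cite{Drossel}. Our use of rare regions follows Griffiths~\cite{Griffiths}.

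We consider Ising spins with the Hamiltonian
\begin{equation}
{\cal H}=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j-H\sum_iS_i
\end{equation}
on a cubic lattice of $N=L^d$ sites with free boundaries. The bonds are independent, with a common distribution $\nu$. The field is lowered from saturation to $-h$ and then cycled adiabatically between $\pm h$. A spin is unstable if it opposes its local field $\phi_i=H+\sum_jJ_{ij}S_j$. When an instability appears, $H$ is held just beyond its onset and the most unstable spin is flipped, repeatedly, until all are stable. Ties are broken by a fixed ordering of the sites. For $d\ge2$ we assume only that the support of $\nu$ contains an interval $[-J_0,J_0]$ with $0<h<2J_0$. This includes the case of Ref.~\cite{DN}, where $\nu$ is uniform on $[-1,1]$ and $h=1.4$. It also includes Gaussian bonds at any amplitude.

Let the minima of $H$ occur at times $t=\frac12,\frac32,\dots$ and the maxima at $t=1,2,\dots$, and let $M(t)=\sum_iS_i$ at these times. We denote the steady state period of $M$, in cycles, by $m$, and that of the spin configuration by $m_S$. Thus $m$ divides $m_S$, and $m_S\le2^N$. The weight of the power spectrum at frequency $f$ is $|A(f)|^2$, where
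\begin{equation}
A(f)=\lim_{T\to\infty}\frac1{2T}\sum_{t\le T}M(t)\,e^{-2\pi ift}.
\end{equation}
Below, $f=a/q$ is a fraction in lowest terms with $0<f<1$. Shifting $t$ by $m$ shows that $A(f)\ne0$ only if $q$ divides $m$.

Our results are as follows. The positive constants $c$ and $C$ depend only on $d$, $h$ and $\nu$, and ``typical'' means with probability tending to one as $L\to\infty$.

(i) For $d\ge2$ and $L\ge C\ln q$, the disorder averaged spectrum satisfies
\begin{equation}
\langle|A(a/q)|^2\rangle\ge Nq^{-C}.
\label{spectrum}
\end{equation}

(ii) For $d\ge2$, a typical sample has $A(a/q)\ne0$ for all fractions with $q\le N^c$ simultaneously. Its period is divisible by every integer up to $N^c$, and
\begin{equation}
m\ge\exp(N^c).
\label{main}
\end{equation}

(iii) If each bond is nonzero with probability $p<1/(16d^2)$, a typical sample also has $m_S\le\exp(3N^\kappa)$, where $\kappa=2\ln2/|\ln(4d^2p)|<1$.

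(iv) For $d\ge2$ and large $L$, there are bonds in $[-J_0,J_0]$ for which $m\ge e^{cN}$. There are also bonds for which $M(t)-M(\frac12)$ converges as $L\to\infty$ to a sequence that never becomes periodic.

(v) For $d=1$, $N\ge3$ and any continuous $\nu$, almost every sample has $m_S=1$, whatever the amplitude.

We first construct a box of spins that counts cycles. The difficulty is that a bond acts equally in both directions, whereas a signal has to travel one way without weakening. We borrow the remedy from perpendicular nanomagnetic logic~\cite{pNML}: a strongly coupled cluster reverses only by nucleation at special sites, which respond to weak inputs, while its other sites supply the outputs. Define
\begin{gather}
w=\min(h/6,\;J_0-h/2),\quad K=h/2+w,\quad\delta=w/16,\nonumber\\
u_r=(17-r)\delta,\qquad\theta_r=h-u_r+\delta/2,
\end{gather}
for $r=0,\dots,16$. Then $0<\theta_0<\dots<\theta_{16}<h$, and $0<u_r\le w$ for $r\ge1$.

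Take a rectangular array of cells, each of $6\times6$ spins, in one lattice plane. The 20 spins on the perimeter of a cell form its \emph{ring}, and the other 16 its \emph{core}. The box consists of the array and a \emph{shell}, one site thick, that encloses it in all $d$ directions. A bond has nominal value $K$ if its ends lie in the same ring, in the same core, or both in the shell. All other bonds touching the box are nominally zero, except at certain ring spins that we call \emph{triggers}.

A trigger has a sign $\epsilon=\pm1$, a rank $r\in\{1,\dots,16\}$ and a condition. There are two kinds. A conditional trigger reads an adjacent cell. It sits at the third site of the side shared with that cell, counted from the left or from the bottom. Its bond to its own core is $\epsilon(w+u_r)$, and its bond to the facing spin $S'$ is $\epsilon\eta w$ with $\eta=\pm1$. Its condition is $S'=\eta$. Two cells will never read each other, so $S'$ is not a trigger. An unconditional trigger sits at the fourth site of the bottom side. Its bond to the core is $\epsilon(2w+u_r)$, and its condition always holds.

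The nominal values form a finite list in $[-J_0,J_0]$ that does not depend on the array. We allow every bond to differ from its nominal value by up to $\delta/(8d)$, so every local field in the box is within $\delta/4$ of its nominal value. The following estimates are nominal and hold for $|H|\le h$.

The cores and the shell stay up forever, whatever happens outside the box. Indeed, each of their spins has at least two bonds $K$ to others of its kind, giving $\phi\ge2K-h=2w$. A core spin bonded to a trigger is not at a corner and has three such bonds, giving $\phi\ge3K-3w-h=h/2$. In an aligned ring, a spin that is not a trigger has $S\phi\ge2K-w-h=w$ and is also stable. Finally, a trigger whose two ring neighbors sum to $\Sigma$ has
\begin{equation}
\epsilon\phi=\epsilon H+\epsilon K\Sigma+u_r+2w\chi,
\label{trigger}
\end{equation}
where $\chi=1$ if its condition holds and $\chi=0$ otherwise. This leads to two rules.

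(a) An aligned ring can start to move only at a trigger whose sign $\epsilon$ is opposite to the ring and whose condition holds, and only when $\epsilon H>\theta_{r-1}$.

(b) If the condition of a trigger holds in a stable state with $\epsilon H\ge\theta_r$, its whole ring points along $\epsilon$.

To prove (a), note that if the ring points along $\epsilon$, Eq.~(\ref{trigger}) gives $\epsilon\phi\ge2w$. If it points the other way,
\begin{equation}
\epsilon\phi=\epsilon H-(h-u_r)-2w(1-\chi).
\end{equation}
This is at most $-w$ if $\chi=0$, and at most $-\delta/2$ if $\epsilon H\le\theta_{r-1}$. For (b), the same expression is at least $\delta/2$, and it is the least favorable case, so the trigger points along $\epsilon$. Any ring spin with a ring neighbor along $\epsilon$ has $\epsilon\phi\ge\epsilon H-3w\ge h-4w\ge2w$, so it points along $\epsilon$ too, and so on around the ring. All these margins exceed $\delta/4$. Neither rule depends on the order in which unstable spins flip.

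We now use each cell as either a \emph{gate} or a \emph{register}. A gate has the value 1 when its ring is down and 0 when it is up. For a register the convention is the opposite. A gate computes the AND of its inputs, each of which is an adjacent register, an adjacent gate, or the negation of an adjacent gate. For each input it has a trigger with $\epsilon=+1$, whose condition is that the input equals 0. These triggers all have the rank of the gate, defined as the length of the longest chain of gates, each reading the previous one, that ends at it. We require this rank to be at most 15. Every gate also has an unconditional trigger with $\epsilon=-1$ and rank 16.

A register copies one adjacent gate, its source. It has a trigger with $\epsilon=-1$ and rank 1, whose condition is that the source equals 0. It also has an unconditional trigger with $\epsilon=+1$ and rank 16.

Suppose that at $H=-h$ all gates are down and all registers are aligned. As $H$ rises, spins that are up only become more stable until something moves, so by (a) nothing moves before $H=\theta_0$. A register that is up stays up throughout the sweep, and one that is down does not move before $\theta_{15}$. We claim that a gate of rank $r$ holds the AND of its inputs from $\theta_r$ until $h$, where register inputs are taken at their initial values. By induction, the gates it reads have settled by $\theta_{r-1}$, and by (a) it has not moved before then. If all its inputs are 1, they remain so and it never moves. If some input is 0, then by (b) it is up at $\theta_r$, and by (a) it stays up. This proves the claim. At $\theta_{16}$ all registers are up, by (b).

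On the way down, nothing moves before $H=-\theta_0$. Gates that are down do not move at all, and the others do not move before $-\theta_{15}$. A register whose source is 0 is therefore down at $-\theta_1$ and stays down, while one whose source is 1 stays up. At $-\theta_{16}$ all gates are down again. Thus one field cycle performs exactly one step of the circuit: the gates are evaluated, and each register takes the value of its source. During the initial descent the box is still saturated at $H=h$, with every gate equal to 0. Hence all registers start at 0 at $t=\frac12$.

\begin{table}
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\,[\mathsf W]\,$ & $\mathsf W$ & $\,[\mathsf W]$ or $\mathsf W\,$ & $\mathsf W$ & $\mathsf W\,\mathsf S$ & $\mathsf W$\\ \hline
 & & & $\,\mathsf N\,\overline{\mathsf E}\,$ & $\mathsf S$ & $\,\mathsf W\,\overline{\mathsf N}\,$\\ \hline
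 & & & $\mathsf N$ & $[\mathsf S]$ & $\mathsf N$\\ \hline
 & & & $\mathsf N$ & $\overline{\mathsf S}$ & $\mathsf N$\\ \hline
 & & & $\mathsf N$ & $\,\overline{\mathsf W}\,\overline{\mathsf E}\,$ & $\mathsf N$\\ \hline
$\mathsf E$ & $\,[\mathsf E]\,$ & $\overline{\mathsf E}$ & $\overline{\mathsf N}\,\overline{\mathsf E}$ & $\mathsf E$ & $\mathsf E$\\ \hline
\end{tabular}
\end{center}
\caption{One tile of the counter. Each entry is a cell, and $\mathsf N,\mathsf S,\mathsf E,\mathsf W$ denote the cells above, below, to the right and to the left of it. Brackets mark a register and its source. Other entries are gates, with a bar for negation and a product for AND. Blank cells are gates with no inputs. In the text, cells are labeled by (row, column) from the top left.}
\label{tile}
\end{table}

The counter is a row of $n$ copies of the tile in Table~\ref{tile}, numbered from the left. Let $x$ be the value of cell $(1,4)$, let $\tau$ be that of the register $(3,5)$, and let $y$ be the value read by $(6,6)$ from the right. From the table,
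\begin{gather}
(1,6)=x\wedge\tau,\qquad(4,5)=x\oplus\tau,\nonumber\\
(6,3)=y\vee(x\wedge\bar\tau),
\end{gather}
where $\oplus$ is addition modulo 2. Think of a 1 in the top or bottom row as a token, which advances by one register per cycle. The token moves right along the top row and reverses the bit $\tau$ of each tile that it enters. If $\tau$ was 1 it continues to the next tile. If $\tau$ was 0 it drops to the bottom row and returns to the left, leaving the bits alone.

We close the track with a column of six gates at each end. In the right column the top gate is $\mathsf W$ and the rest are $\mathsf N$. In the left column the bottom gate is $\overline{\mathsf E}$ and the rest are $\mathsf S$. In the first tile only, we change $(6,3)$ to $\mathsf E$. The register $(6,2)$ of that tile then stores the \emph{absence} of the token, so the initial state contains exactly one token, located there. One more column on the far right is blank except for its top cell, the \emph{probe}, which is the gate $\overline{\mathsf W}$. The longest chain of gates runs from $(1,2)$ of the last tile, down the right column, to $(6,3)$. It has at most $5+6+4=15$ gates, as required.

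Each round trip of the token adds one, modulo $2^n$, to the binary number formed by the bits. In $2^n$ trips, tile $k$ is entered $2^{n+1-k}$ times and the right column is used once. Each visit to tile $k$ costs $2+b_k$ cycles, where $b_k=1$ if its cell $(1,3)$ is a register and $b_k=0$ otherwise. (An optional delay at each binary stage is also the principle of programmable frequency dividers~\cite{Vaucher}.) The period of the counter is therefore
\begin{equation}
Q=\sum_{k=1}^n(2+b_k)2^{n+1-k}=2\,(2^{n+1}-2+j),
\end{equation}
where $j=\sum_kb_k2^{n-k}$ can be any integer from 0 to $2^n-1$. Given $q\ge2$, we take $n=\lceil\log_2q\rceil$ and choose $j$ so that $q$ divides $Q$. Then $Q<6\cdot2^n<12q$. The box measures $(36n+20)\times38$ sites in the plane and 3 sites in any other direction.

A long period in one box does not by itself give a long period in $M$, because the rest of the sample might cancel its signal. The probe deals with this. Its ring is up at exactly one maximum in every $Q$ cycles, and down at all other maxima and minima. We call the bond between its conditional trigger and its core the \emph{switch}. If the nominal value of the switch is changed to zero, that spin is no longer a trigger and the probe stays down. No other cell is affected, since none reads the probe. Turning the switch on thus adds 40 to the magnetization of the box once every $Q$ cycles. For any $f=a/q$, this changes $A(f)$ by an amount $z$ with
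\begin{equation}
|z|=20/Q>1/q.
\label{z}
\end{equation}

We can now prove (i) and (ii). Fix $q$. If $L$ exceeds a sufficiently large multiple of $\ln q$, the sample holds at least ${\rm const}\times N/\ln q$ boxes of the required shape, with no bond touching two of them. Call a box \emph{good} if all its bonds are within tolerance of the counter for $q$, with the switch either on or off. By our assumption on $\nu$, each tolerance interval has probability at least some $\rho>0$ that is independent of $q$. Only $O(\ln q)$ bonds touch a box. The number $G$ of good boxes is therefore a sum of independent indicator variables, with mean
\begin{equation}
\mu\ge Nq^{-B}
\label{mean}
\end{equation}
for a constant $B$.

Condition on which boxes are good, and on all bonds other than the switches of the good boxes. These switches are then independently on, with a common probability $\alpha\in[\rho,1-\rho]$. The exterior touches a good box only through its shell, which never flips. Whenever the dynamics selects an exterior spin, it is the one that would have been selected with the interiors of the good boxes removed. The history of the exterior is thus \emph{exactly} independent of the switches. All good boxes start together and run in phase, so
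\begin{equation}
A(f)=A_0(f)+zX,
\end{equation}
where $A_0$ is fixed by the conditioning and $X$ is binomial with parameters $G$ and $\alpha$. The mean square of $A$ is at least its mean conditional variance. Equations~(\ref{z}) and (\ref{mean}) then give
\begin{equation}
\langle|A(f)|^2\rangle\ge|z|^2\alpha(1-\alpha)\mu\ge\rho^2Nq^{-B-2},
\end{equation}
which proves (i) because $q\ge2$.

Moreover, $A(f)$ vanishes for at most one value of $X$, and any one value has probability $O(G^{-1/2})$. By Chebyshev's inequality, $G<\mu/2$ has probability at most $4/\mu$. Hence $A(f)=0$ with probability $O(\mu^{-1/2})$, uniformly in $f$. There are at most $N^{2\beta}$ fractions with $q\le N^\beta$, so the probability that $A$ vanishes at any of them is
\begin{equation}
O\big(N^{2\beta-(1-B\beta)/2}\big).
\end{equation}
This tends to zero if $0<\beta<1/(B+4)$. In a typical sample, every $q\le N^\beta$ therefore divides $m$. The prime number theorem states that
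\begin{equation}
\ln{\rm lcm}(1,2,\dots,\ell)=(1+o(1))\,\ell,
\label{pnt}
\end{equation}
and (ii) follows for any $c<\beta$.

Result (iii) shows that the form of Eq.~(\ref{main}) cannot be improved without further assumptions, since diluting the bonds preserves our condition on $\nu$. If a site belongs to a cluster of more than $k$ spins joined by nonzero bonds, it lies on a tree of $k$ such bonds. Each tree can be traced by a walk of $2k$ steps, so this has probability at most $(4d^2p)^k$. Take $k=\lceil2\ln N/|\ln(4d^2p)|\rceil$. With probability at least $1-1/N$, no cluster has more than $k$ spins. The clusters evolve independently, with periods at most $2^k\le2N^\kappa$, and Eq.~(\ref{pnt}) gives (iii).

For (iv), place one counter in the sample for each prime $q$ with $13\le q\le\gamma N$, and set all remaining bonds to zero. There are about $\gamma N/\ln N$ such primes and each box has length $O(\ln N)$, so they fit if the constant $\gamma$ is small. Because $Q/q<12$, the frequency $1/q$ receives a contribution only from the counter for $q$. By Eq.~(\ref{z}), at least one position of its switch makes that contribution nonzero. Then $m$ is divisible by the product of these primes, which is $e^{(1+o(1))\gamma N}$.

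For the second part of (iv), use a single counter with all $b_k=0$ and as many tiles as will fit. Until the token first reaches the right column, its history does not depend on $L$. At each minimum, $[M(t)-M(\frac12)]/40$ is the number of bits equal to 1, plus 0 or 2 according to the position of the token. As $L\to\infty$ the counter runs through all the integers, so this sequence is unbounded and never becomes periodic. This establishes the aperiodicity that Ref.~\cite{DN} proposed for some realizations of the bonds.

We now turn to the chain. Return point memory is not available here: even with antiferromagnetic bonds, it is found numerically to fail for some initial states, or when random fields are added~\cite{DDN}. Instead we adapt the counting of sign changes that Smillie and Smith used for tridiagonal differential equations~\cite{Smith}.

Let $J_i$ join sites $i$ and $i+1$, with $J_0=J_N=0$ in this argument. The local field at $i$ can vanish only at the thresholds $H=\pm J_{i-1}\pm J_i$. Almost surely no two sites share a threshold and none equals $\pm h$. When $H$ crosses a threshold of site $i$, only that spin can start an avalanche, and the avalanche travels outwards, as noted in Ref.~\cite{DDN}. To see this, suppose that flipping $i$ destabilizes $i+1$. The bond between them must have become unsatisfied, so flipping $i+1$ satisfies it and makes $i$ more stable. The same holds at each later step, and on the left. The outcome is therefore that of aligning the spins with their local fields in the order $i,i+1,\dots,N,i-1,\dots,1$. A whole cycle is thus a fixed sequence of single site updates, the same for every stable starting state.

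Reverse the sign convention at suitable sites so that all bonds are ferromagnetic. This changes only the sign with which $H$ acts at each site. The updated value of a spin is now a nondecreasing function of its neighbors. Run two copies of the chain, and let $\Delta_i\in\{0,\pm1\}$ be half their difference at site $i$. Reading $\Delta$ from left to right, dropping zeros and merging consecutive equal signs, we obtain an alternating word in $+$ and $-$. After both copies are updated at $i$, monotonicity implies that $\Delta_i$ is zero or equals one of $\Delta_{i\pm1}$. The new word is then the one obtained by setting $\Delta_i=0$, which is a subsequence of the old word.

Suppose that $m_S>1$, and take the two copies to be steady state configurations one cycle apart. The pair recurs, so the word never gets shorter, and hence never changes. It is not empty, and its first letter says which copy comes first in lexicographic order. The configurations at successive maxima are therefore strictly increasing or strictly decreasing in that order. This is impossible on a periodic orbit, which proves (v). The proof applies to any stable initial state, and also when independent, continuously distributed random fields are present.

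From an experimental perspective, the bounds for random samples should be read as asymptotic statements. The exponent $c$ that our proof supplies is very small, and we do not determine its best value. Our boxes do not even fit in the samples of Ref.~\cite{DN}, whose multi-cycles must come from smaller structures. In a designed array, on the other hand, each additional tile roughly doubles the period with no tightening of the tolerances. We have not treated thermal noise.

In conclusion, the steady state period of the Edwards-Anderson model is one in an open chain, and is typically at least a stretched exponential in the number of spins in every higher dimension, for amplitudes $0<h<2J_0$. In the large system limit the spectrum of the magnetization contains every rational subharmonic. Whether a typical undiluted sample can have a period fully exponential in $N$, as designed samples do, remains open.

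\end{document}
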